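\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{paralist}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sd}[1][d]{\mathcal{S}^{(#1)}}
\newcommand{\Stwo}{\Sd[2]}

\title{Spanning spheres of minimum volume:\\ a short proof, with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each triple of $n$ vertices an independent cost, uniform in $[0,1]$. Georgakopoulos, Haslegrave and Larsson Danielsson showed that the cheapest spanning triangulation of the $2$-sphere has cost concentrated around a value lying, up to lower order terms, between $\alpha\sqrt n$ and $\frac e2\alpha\sqrt n$, where $\alpha=\sqrt{27/(64e)}$. We give a short proof that needs only Euler's formula, Tutte's count of triangulations and Gaussian concentration. It shows moreover that $\alpha$ is the correct constant, and that the fluctuations are $O(n^{1/4})$.

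The concentration argument uses no geometry, and applies in every dimension with no hypothesis on the number of spheres.
\end{abstract}

\section{Introduction}
This paper concerns a higher-dimensional form of the random travelling salesman problem, introduced by Georgakopoulos, Haslegrave \& Larsson Danielsson \cite{GHL}. Every $d$-simplex on a set of $n$ vertices receives a random cost, and one looks for the cheapest triangulation of $\mathbb{S}^d$ that uses all the vertices. The main theorem of \cite{GHL} locates the optimal cost for $d=2$ to within a factor of $e/2$, and shows that it is concentrated. We prove this theorem by a much shorter route, which also removes the factor $e/2$.

\subsection{Background and motivation}
For $d=1$ the optimal cost tends to a constant, by work of Frieze \cite{Fri04} and W\"astlund \cite{Was10}. For $d=2$, Benjamini, Lubetzky \& Peled \cite{BLP} found the asymptotic cost of the cheapest disc with a given triangular boundary. That disc has only $O(\log n)$ vertices, and spanning structures are harder to handle.

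The proof in \cite{GHL} rests on two substantial pieces of work. Its upper bound is deduced from the theorem of Luria \& Tessler \cite{LT} on the sharp threshold for a spanning $2$-sphere in a random $2$-complex. This is a long second moment computation over all triangulations, in which one must control how their intersections can be nested and embedded in the sphere. Concentration is deduced from the patchability inequality of Larsson Danielsson \cite{LD}, which combines Talagrand's inequality with sprinkling. To verify its hypothesis, a damaged sphere is repaired using a planar separator theorem and a sequence of greedy matchings.

We need neither of these. For the upper bound we apply the second moment method only to spheres assembled from independent random discs of constant size. These have bounded degree, so that overlaps can be counted crudely, in the manner of Riordan \cite{Rio} and Parczyk \& Person \cite{PP} for a single spanning structure. Yet if the discs are large, such spheres are almost as numerous as all spheres on the exponential scale. As in \cite{LT,BLP}, Euler's formula makes overlaps with a long boundary negligible.

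For concentration we observe that the \emph{square root} of the optimal cost is a Lipschitz function of a Gaussian vector. Passing to Gaussian coordinates is a standard device; see \cite{Led}, and \cite{BR} for its use in first passage percolation. The resulting inequality is akin to Aldous's bound on the variance of a passage time by its mean \cite{Ald}. Square roots of costs also appear in the inequality of \cite{LD}.

\subsection{Our setup}
We keep the notation of \cite{GHL}. Let $d\geq2$ and $n\geq d+3$. The $(d+1)$-subsets $\sigma$ of $[n]$ carry independent costs $W_\sigma$, uniform in $[0,1]$. A set $F$ of such subsets has \emph{cost} $W_F:=\sum_{\sigma\in F}W_\sigma$, and for a non-empty family $\F$ of such sets we put $M(\F):=\min_{F\in\F}W_F$. We write $\Sd_n$ for the family of simplicial $d$-spheres with vertex set $[n]$, each identified with its set of facets, and $\mu^{(d)}_n$ for the median of $M(\Sd_n)$.

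\subsection{Our results}
\begin{theorem}[$d=2$]\label{thm:2}
Let $\alpha:=\sqrt{3^3/(4^3e)}\approx0.394$.
\begin{enumerate}[(i)]
\item We have $\mu^{(2)}_n=(\alpha+o(1))\sqrt n$.
\item For every $t>0$, with probability at least $1-e^{-t^2}$,
\[
|M(\Stwo_n)-\mu^{(2)}_n|\leq 2t\sqrt{\mu^{(2)}_n}+t^2 .
\]
In particular, for large $n$ we have $|M(\Stwo_n)-\mu^{(2)}_n|\leq n^{0.4}$ with probability at least $1-\exp(-n^{0.3}/4)$.
\end{enumerate}
\end{theorem}
This contains \cite[Theorem 1.1]{GHL}, where the upper bound in (i) is $(\frac e2\alpha+o(1))\sqrt n$ and the probability at the end of (ii) is $1-\exp(-n^{0.02})$. Part (i) also proves the case $d=2$ of \cite[Conjecture 8.1]{GHL}, which asserts that $\mu_n^{(d)}/n^{1-1/d}$ has a positive limit.

With little extra work we recover \cite[Theorem 1.2]{GHL} as well.

\begin{theorem}\label{thm:d}
Fix $d\geq2$.
\begin{enumerate}[(i)]
\item With high probability, $M(\Sd_n)\leq(12d+2)n^{1-1/d}$.
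\item Suppose there are constants $C$ and $\beta\leq1$ such that, for all $m$ and $n$, at most $C^mm^{\beta m}$ members of $\Sd_n$ have $m$ facets. Then $M(\Sd_n)=\Omega(n^{1-\beta})$ with high probability.
\item For every $t>0$ we have $\Pr(|M(\Sd_n)-\mu^{(d)}_n|>t)\leq e^{-t^2/(4dn)}$.
\end{enumerate}
\end{theorem}
In \cite{GHL}, part (iii) requires the hypothesis of (ii) to hold with $\beta<1/2$. Here it is unconditional.

\subsection{Outline of the paper}
Sections \ref{sec:prelim} and \ref{sec:count} collect the facts that we use. Theorem \ref{thm:2}(i) is proved in Section \ref{sec:2bounds}, and Theorem \ref{thm:2}(ii) in Section \ref{sec:conc}. Section \ref{sec:dbounds} is needed only for Theorem \ref{thm:d}, whose proof is completed in Section \ref{sec:conc}.

\section{Definitions \& preliminaries}\label{sec:prelim}

\subsection{Sets of faces in a 2-sphere}
A simplicial $2$-sphere with $n$ vertices has $2n-4$ faces. Let $F$ be a set of faces of such a sphere. The \emph{graph} of $F$ consists of the vertices and edges of these faces, and the \emph{components} of $F$ are those of its graph. A \emph{boundary edge} is an edge lying in exactly one face of $F$. The following is a version of an estimate in \cite[Section 2.1]{BLP}.

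\begin{lemma}\label{lem:euler}
If $F$ has $v$ vertices, $c$ components and $b$ boundary edges, then
\[
v-|F|/2\geq 2c+b/6 .
\]
\end{lemma}
\begin{proof}
Both sides are additive over components, so assume $c=1$. The graph of $F$ has $(3|F|+b)/2$ edges. It divides the sphere into the faces of $F$ and $h$ further regions, say. These regions have total boundary length $b$, and each has length at least $3$, so $h\leq b/3$. Euler's formula gives $v-|F|/2=2+b/2-h\geq2+b/6$.
\end{proof}

\subsection{Uniform and Gaussian random variables}
The simplex $\{x\in\R_{\geq0}^m:\sum_i x_i\leq L\}$ has volume $L^m/m!$. Hence
\begin{equation}\label{eq:simplex}
\Pr(W_F\leq L)\leq L^{|F|}/|F|!\,,\qquad\text{with equality if }L\leq1 .
\end{equation}
We also need the classical concentration inequality of Borell and Sudakov--Tsirelson; see \cite[Chapter 2]{Led}. If $g$ is a standard Gaussian vector in $\R^m$, the function $f:\R^m\to\R$ is $\lambda$-Lipschitz for the Euclidean norm, and $\nu$ is a median of $f(g)$, then
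\begin{equation}\label{eq:gauss}
\Pr(|f(g)-\nu|>t)\leq e^{-t^2/(2\lambda^2)}\qquad\text{for all }t>0 .
\end{equation}

\section{On the number of discs and spheres}\label{sec:count}
A \emph{$k$-disc} is a simplicial disc with $k$ interior vertices whose boundary is a $3$-cycle. It has $2k+1$ faces, and we call its three boundary vertices \emph{corners}. An isomorphism between $k$-discs is determined by its values on the corners: these determine it on a face containing two corners, and then on each adjacent face in turn.

Let $T_k$ be the number of $k$-discs with three given corners, up to isomorphisms fixing each corner. Tutte \cite{Tut} proved that $T_k=\frac{2(4k+1)!}{(k+1)!\,(3k+2)!}$. We only use the consequence that
\begin{equation}\label{eq:tutte}
T_k^{1/k}\to\gamma:=4^4/3^3\qquad\text{as }k\to\infty .
\end{equation}
Note that $\alpha=2/\sqrt{e\gamma}$. Deleting a face from a member of $\Stwo_n$ leaves an $(n-3)$-disc, so $|\Stwo_n|\leq n!\,T_{n-3}$.

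\section{Lower and upper bounds for 2-spheres}\label{sec:2bounds}
In this section we prove Theorem \ref{thm:2}(i). Write $M_n:=M(\Stwo_n)$.

\subsection{Lower bound}
This is the first moment argument of \cite{GHL}. Fix $0<x<\alpha$. By \eqref{eq:simplex}, \eqref{eq:tutte} and Stirling's formula,
\[
\Pr(M_n\leq x\sqrt n)\leq n!\,T_{n-3}\frac{(x\sqrt n)^{2n-4}}{(2n-4)!}
=\Big(\frac{e\gamma x^2}{4}\Big)^ne^{o(n)}=\Big(\frac x\alpha\Big)^{2n}e^{o(n)}\to0 .
\]
Thus $\mu_n^{(2)}\geq(\alpha-o(1))\sqrt n$.

\subsection{Upper bound}
Fix a large integer $k$, and put $J:=2k+1$ and $\Delta:=6(k+2)$.

Let $B$ be a simplicial $2$-sphere with $n_0\geq4$ vertices and maximum degree at most $6$. For instance, begin with the boundary of the tetrahedron $1234$, and for $i=5,\dots,n_0$ insert the vertex $i$ into the face $\{i-3,i-2,i-1\}$. The sphere $B$ has $N:=2n_0-4$ faces. For the time being we assume that $n=n_0+kN=Jn_0-4k$, so that $JN=2n-4$.

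For each face $f$ of $B$, take a set $V_f$ of $k$ new vertices. Fix a list of $T_k$ discs with corners $f$ and interior vertices $V_f$, one from each of the classes counted by $T_k$. We build a random member $S$ of $\Stwo_n$ in two stages.
\begin{enumerate}
\item Replace each face $f$ of $B$ by a disc from its list, chosen uniformly and independently. Call these discs \emph{blocks}, and call the resulting sphere $R$.
\item Label the vertices of $R$ by a uniformly random bijection with $[n]$. This gives $S$, again divided into $N$ blocks of $J$ faces.
\end{enumerate}

Given $F\subseteq S$, call a block \emph{full} if all its faces lie in $F$, and \emph{partial} if some but not all of them do. We write $v$, $c$, $a$ and $r$ for the numbers of vertices, components, full blocks and partial blocks of $F$. A partial block has two faces sharing an edge of which exactly one is in $F$, so it has a boundary edge of $F$ in its interior. Lemma \ref{lem:euler} therefore gives
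\begin{equation}\label{eq:excess}
v-|F|/2\geq2c+r/6 .
\end{equation}

The next lemma says that each full block makes $F$ less likely to recur, by a factor of nearly $T_k$.

\begin{lemma}\label{lem:contain}
Fix an outcome $S$ of the construction, and let $F\subseteq S$. If $S'$ is a fresh sample, then
\[
\Pr(F\subseteq S')\leq(e/n)^v\,n^c\,(\Delta^3/T_k)^a\,\Delta^{(k+3)r}.
\]
\end{lemma}

We first derive the upper bound from the lemma, and prove the lemma afterwards.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:2}(i)]
Put
\[
\theta:=\big(500\,J!\,\Delta^3/T_k\big)^{1/J}\qquad\text{and}\qquad\ell:=\theta\sqrt{e/n}.
\]
By \eqref{eq:tutte} and Stirling's formula, $\theta/J\to1/(e\sqrt\gamma)$ as $k\to\infty$. In particular we may assume $\theta\geq1$. We take $n$ large in terms of $k$, so that $\ell\leq1$ and $n\geq e^2$. Call $S$ \emph{cheap} if each of its blocks costs at most $\ell$. We will show that a cheap sphere exists with probability at least $2/3$.

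\medskip\noindent\textit{Step 1: the two moments.}
Sample $S$ independently of the costs, and let $X$ be the conditional probability, given the costs, that $S$ is cheap. By \eqref{eq:simplex}, $\E X=q^N$, where $q:=\ell^J/J!$. Moreover, $\E X^2$ is the probability that two independent samples $S$ and $S'$ are both cheap.

Condition on $S$ and $S'$, let $F$ be their set of common faces, and reveal the costs on $S'$. If a block of $S$ has $i$ faces in $F$, then its other $J-i$ faces are unrevealed, and they cost at most $\ell$ in total with probability $\ell^{J-i}/(J-i)!$. This equals $q$ if $i=0$, and is at most $q\,J!\,\ell^{-i}$ in general. So both spheres are cheap with probability at most $q^{2N}(J!)^{a+r}\ell^{-|F|}$, and hence
\begin{equation}\label{eq:ratio}
\frac{\E X^2}{(\E X)^2}\leq\max_S\sum_{F\subseteq S}\Pr(F\subseteq S')\,(J!)^{a+r}\ell^{-|F|}.
\end{equation}
By Lemma \ref{lem:contain}, \eqref{eq:excess} and $|F|\geq Ja$, the term corresponding to $F$ is at most
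\[
\Big(\frac en\Big)^{2c+r/6}n^c\Big(\frac{J!\,\Delta^3}{T_k\theta^J}\Big)^a\big(J!\,\Delta^{k+3}\big)^r
=\Big(\frac{e^2}n\Big)^c\,500^{-a}\,\delta^r,
\]
where $\delta:=J!\,\Delta^{k+3}(e/n)^{1/6}$ tends to $0$ as $n\to\infty$.

\medskip\noindent\textit{Step 2: summing over $F$.}
Call two blocks adjacent if they share a vertex. Each block is adjacent to at most $15$ others. We group the sets $F$ by the set $A$ of blocks that are full or partial. If $A$ has $c(A)$ components under this adjacency, then $c\geq c(A)$. Each block of $A$ is either full, or partial in one of at most $2^J$ ways. So for large $n$ the sets $F$ with a given $A$ contribute at most
\[
(e^2/n)^{c(A)}\big(1/500+2^J\delta\big)^{|A|}\leq(e^2/n)^{c(A)}\,250^{-|A|}.
\]
The right-hand side is multiplicative over the components of $A$. A connected set of $s$ blocks is the range of a walk of length $2(s-1)$, going around a spanning tree, so there are at most $N\cdot225^{s-1}$ such sets. Since $N\leq n$, the sum in \eqref{eq:ratio} is at most
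\[
\prod_{\substack{A\neq\emptyset\\ \text{connected}}}\Big(1+\frac{e^2}n250^{-|A|}\Big)
\leq\exp\Big(e^2\sum_{s\geq1}\frac{225^{s-1}}{250^s}\Big)=\exp(e^2/25)<\frac32 .
\]

\medskip\noindent\textit{Step 3: conclusion.}
By Cauchy--Schwarz, $\Pr(X>0)\geq(\E X)^2/\E X^2\geq2/3$. When $X>0$ there is a cheap sphere, and so
\[
M_n\leq N\ell\leq2\sqrt e\,(\theta/J)\sqrt n .
\]
This was for $n\equiv-4k\pmod J$. Inserting a new vertex into a face shows that $M_{n+1}\leq M_n+3$, if the costs on $[n+1]$ extend those on $[n]$. Therefore $\mu^{(2)}_n\leq2\sqrt e\,(\theta/J)\sqrt n+3J$ for all large $n$. Finally, $2\sqrt e\,\theta/J\to2/\sqrt{e\gamma}=\alpha$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contain}]
Let $R'$ be the sphere from the first stage of the construction of $S'$. We begin by checking that its blocks can be recognised.

\begin{claim}
Every subcomplex of $R'$ that is a $k$-disc is a block.
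\end{claim}
\begin{proof}[Proof of claim]
Such a disc is one of the two sides of a $3$-cycle $C$. Suppose $C$ passes through an interior vertex of a block. Then $C$ lies in that block, so one side of $C$ has fewer than $k$ interior vertices. The other side contains all the remaining blocks, and has more than $k$. Hence $C$ is a cycle of $B$. Both its sides are then unions of blocks, and a side with only $k$ interior vertices is a single block.
\end{proof}

An \emph{embedding} of $F$ is an injection from its vertices to those of $R'$ that takes faces to faces. Given $R'$, the random labelling induces a uniformly random injection, and $F\subseteq S'$ exactly when this is an embedding. There are $n(n-1)\cdots(n-v+1)\geq(n!)^{v/n}\geq(n/e)^v$ injections. It thus suffices to show that the expected number of embeddings is at most $n^c\Delta^{3a+(k+3)r}T_k^{-a}$.

Let $H$ be the graph of $F$ with the interior vertices of the full blocks deleted. Then $H$ has at most $3a+(k+3)r$ vertices. It still has $c$ components, because the corners of a full block are pairwise adjacent. Let $\Gamma$ be the graph on the vertices of $R'$ in which each set $f\cup V_f$ is made into a clique. This graph is not random, has maximum degree at most $\Delta$, and contains every edge of $R'$. So every embedding of $F$ restricts to an injective graph homomorphism $\psi:H\to\Gamma$. Choosing the image of one vertex in each component of $H$, and then following a spanning forest, we see that there are at most $n^c\Delta^{3a+(k+3)r}$ such maps.

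Fix $\psi$. By the claim, an embedding extending $\psi$ maps each full block $D$ isomorphically onto a block of $R'$. So $\psi$ must send the corners of $D$ to a face $f$ of $B$, and the disc chosen for $f$ must be the one on its list that is isomorphic to $D$ by a map agreeing with $\psi$ on the corners. Different full blocks give different faces $f$, as $\psi$ is injective. Hence an extension exists with probability at most $T_k^{-a}$. There is never more than one extension, since an isomorphism of $k$-discs is determined on the corners. Summing over $\psi$ completes the proof.
\end{proof}

\section{Bounds for $d$-spheres}\label{sec:dbounds}
The two arguments of this section follow \cite{GHL}, and are included for completeness.

\subsection{Upper bound}
We use the spheres of \cite[Section 5.1]{GHL}, with the greedy choice suggested in a remark there.

\begin{proposition}\label{prop:greedy}
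We always have $M(\Sd_n)\leq dn$, and $\E M(\Sd_n)\leq3dn^{1-1/d}$.
\end{proposition}
\begin{proof}
Let $C$ be a cycle with vertex set $[n]\setminus[d]$. The join of $C$ with the boundary of the simplex $[d]$ is a member of $\Sd_n$ with $d(n-d)$ facets, which gives the first bound. Its cost is $\sum_{xy\in E(C)}w_{xy}$, where the variables
\[
w_{xy}:=\sum_{j\in[d]}W_{([d]\setminus\{j\})\cup\{x,y\}}
\]
are independent and satisfy $\Pr(w_{xy}\leq s)\geq(s/d)^d$ for $0\leq s\leq d$.

Build $C$ by always moving along the cheapest edge to an unvisited vertex. When $i$ vertices are unvisited, none of the $i$ candidate edges has been examined before. The expected cost of that move is therefore at most $\int_0^\infty e^{-i(s/d)^d}\,ds\leq d\,i^{-1/d}$. Closing the cycle costs at most $d$, and $d+d\sum_{i\leq n}i^{-1/d}\leq3dn^{1-1/d}$.
\end{proof}

\subsection{Lower bound}
\begin{proof}[Proof of Theorem \ref{thm:d}(ii)]
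A spanning sphere has at least $m_0:=n/(d+1)$ facets. Put $L:=m_0^{1-\beta}/(2eC)$. By \eqref{eq:simplex} and $m!\geq(m/e)^m$,
\[
\Pr(M(\Sd_n)\leq L)\leq\sum_{m\geq m_0}\big(Cm^\beta\cdot eL/m\big)^m\leq\sum_{m\geq m_0}2^{-m}\to0 .\qedhere
\]
\end{proof}

\section{Concentration}\label{sec:conc}
One inequality covers all dimensions, and indeed all families.

\begin{theorem}\label{thm:conc}
Let $\F$ be any non-empty family of sets of $(d+1)$-subsets of $[n]$, and let $\mu$ be a median of $M(\F)$. Then for every $t>0$,
\[
\Pr\Big(\big|\sqrt{M(\F)}-\sqrt\mu\big|>t\Big)\leq e^{-t^2}.
\]
\end{theorem}
\begin{proof}
Let the $g_\sigma$ be independent standard Gaussian vectors in $\R^2$. Each $|g_\sigma|^2/2$ is exponential with mean $1$, so we may realise the costs as $W_\sigma=h(|g_\sigma|)^2$, where $h(x):=\sqrt{1-e^{-x^2/2}}$. For $x>0$ and $u:=x^2/2$ we have
\[
h'(x)^2=\frac{e^{-u}}2\cdot\frac u{e^u-1}\leq\frac12 .
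\]
Now $\sqrt{W_F}$ is the Euclidean norm of the vector $(h(|g_\sigma|))_{\sigma\in F}$. It is therefore a $2^{-1/2}$-Lipschitz function of $g=(g_\sigma)_\sigma$, whatever the size of $F$. The same holds for the minimum $\sqrt{M(\F)}=\min_{F\in\F}\sqrt{W_F}$, and \eqref{eq:gauss} gives the result.
\end{proof}

In the two remaining proofs we write $M:=M(\Sd_n)$ and $\mu:=\mu_n^{(d)}$.

\begin{proof}[Proof of Theorem \ref{thm:2}(ii)]
If $|\sqrt M-\sqrt\mu|\leq t$, then $|M-\mu|\leq2t\sqrt\mu+t^2$. So the first statement follows from Theorem \ref{thm:conc}. For the second, take $t=n^{0.15}/2$. By part (i), $2t\sqrt\mu+t^2=(\sqrt\alpha+o(1))n^{0.4}$, which is less than $n^{0.4}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}(i) and (iii)]
Proposition \ref{prop:greedy} and Markov's inequality give $\mu\leq6dn^{1-1/d}$. By Theorem \ref{thm:conc}, with high probability $M\leq(\sqrt\mu+n^{1/4})^2\leq2\mu+2\sqrt n$, and (i) follows. Since $M$ and $\mu$ are at most $dn$, we have $|M-\mu|\leq2\sqrt{dn}\,|\sqrt M-\sqrt\mu|$. Thus Theorem \ref{thm:conc} also gives (iii).
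\end{proof}

\section{Outlook}
For $d\geq3$, Theorem \ref{thm:conc} shows that $M(\Sd_n)/\mu_n^{(d)}\to1$ in probability provided only that $\mu_n^{(d)}\to\infty$. Our method gives no new lower bound on $\mu_n^{(d)}$ in these dimensions, and does not settle \cite[Conjecture 8.1]{GHL} there.

For $d=2$, the bound $O(n^{1/4})$ on the fluctuations holds for any family with median of order $\sqrt n$, and we have no reason to think it is sharp for spheres.

\begin{problem}
Determine the order of the fluctuations of $M(\Stwo_n)$, and that of $\mu_n^{(2)}-\alpha\sqrt n$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ald} D.~J. Aldous. Weak concentration for first passage percolation times on graphs and general increasing set-valued processes. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016), 925--940.

\bibitem{BR} M. Bena\"im and R. Rossignol. Exponential concentration for first passage percolation through modified Poincar\'e inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 544--573.

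\bibitem{BLP} I. Benjamini, E. Lubetzky and Y. Peled. Minimum weight disk triangulations and fillings. arXiv:1911.02569.

\bibitem{Fri04} A. Frieze. On random symmetric travelling salesman problems. \emph{Math. Oper. Res.} 29 (2004), 878--890.

\bibitem{GHL} A. Georgakopoulos, J. Haslegrave and J. Larsson Danielsson. Random triangulations of the $d$-sphere with minimum volume. arXiv:2409.00235.

\bibitem{LD} J. Larsson Danielsson. A concentration inequality for random combinatorial optimisation problems. arXiv:2407.12672.

\bibitem{Led} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. Mathematical Surveys and Monographs 89, American Mathematical Society, 2001.

\bibitem{LT} Z. Luria and R.~J. Tessler. A sharp threshold for spanning 2-spheres in random 2-complexes. \emph{Proc. Lond. Math. Soc.} 119 (2019), 733--780. arXiv:1609.09837.

\bibitem{PP} O. Parczyk and Y. Person. Spanning structures and universality in sparse hypergraphs. \emph{Random Structures Algorithms} 49 (2016), 819--844.

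\bibitem{Rio} O. Riordan. Spanning subgraphs of random graphs. \emph{Combin. Probab. Comput.} 9 (2000), 125--148.

\bibitem{Tut} W.~T. Tutte. A census of planar triangulations. \emph{Canad. J. Math.} 14 (1962), 21--38.

\bibitem{Was10} J. W\"astlund. The mean field traveling salesman and related problems. \emph{Acta Math.} 204 (2010), 91--150.
\end{thebibliography}

\end{document}
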